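\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}
\title{Separation of Variables on Complete Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the topological problem of separation of variables by showing that, if the Hamilton--Jacobi equation of a complete Riemannian metric separates in orthogonal coordinates, then the universal cover is diffeomorphic to a product of spheres and a Euclidean space. If nonorthogonal ignorable angles are allowed, the closed simply-connected manifolds that occur are exactly the quotients of products of spheres by free linear torus actions.
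\end{abstract}

\section{Introduction}
\subsection{Results}

Manifolds are connected, all objects are $C^\infty$, and $TM$ is identified with $T^*M$ by the metric.

\begin{Def}
A self-adjoint $(1,1)$-tensor $K$ on a Riemannian manifold $(M^n,g)$ is a {\bf Killing tensor}, if $K(x,p):=g(K_xp,p)$ is an integral of the geodesic flow. A {\bf St\"ackel structure} is an $n$-dimensional vector space $\K\ni\Id$ of Killing tensors which commute both as operators and with respect to the Poisson bracket.
\end{Def}

This is the invariant way to say that the Hamilton--Jacobi equation separates in orthogonal coordinates, see Theorem~\ref{staeckel}. The coordinates exist only near the points of an open dense set. We assume nothing about the way they degenerate.

\begin{Th}\label{main}
Let $\K$ be a St\"ackel structure on a complete simply-connected Riemannian manifold $(M^n,g)$. Then, there exists a diffeomorphism
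$$
\Psi:M^n\to \X=S^{d_1}\times\dots\times S^{d_r}\times\R^m\qquad (r,m\ge0,\ d_j\ge 2)
$$
with the following properties:
\begin{enumerate}
\item On an open dense set, $\Psi$ takes the common eigendirections of $\K$ to those of a St\"ackel structure of the standard metric of $\X$.
\item Every isometry of $g$ preserving each element of $\K$ is conjugated by $\Psi$ to an isometry of the standard metric of $\X$.
\end{enumerate}
\end{Th}

By the second statement, every complete manifold with a St\"ackel structure is diffeomorphic to a quotient of $\X$ by a group of isometries. A closed quotient has a finite cover diffeomorphic to $S^{d_1}\times\dots\times S^{d_r}\times T^m$, see \cite[\S9]{CG}. On the other hand, round spheres and their products carry St\"ackel structures. This gives

\begin{Cor}\label{closed}
A closed manifold with a St\"ackel structure is finitely covered by a product of spheres and circles. A closed simply-connected manifold admits a metric with a St\"ackel structure if and only if it is diffeomorphic to a product of spheres.
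\end{Cor}

A general separating system of a Riemannian metric also contains ignorable coordinates, which need not be orthogonal \cite{KM1,Be}. The next definition is the global form of the criterion from these papers, with the ignorable coordinates taken to be angles.

\begin{Def}\label{sep}
A metric is {\bf separable}, if there exist an effective isometric action of a (possibly trivial) torus $T$ and a space $\K\ni\Id$ of $T$-invariant Poisson commuting Killing tensors such that
\begin{itemize}
\item the distribution $\mathcal H$ orthogonal to the principal orbits is integrable and $\K$-invariant,
\item the restrictions of the tensors to $\mathcal H$ commute and form a space of dimension $\mathrm{rank}\,\mathcal H$.
\end{itemize}
\end{Def}

\begin{Th}\label{second}
A closed simply-connected manifold admits a separable metric if and only if it is diffeomorphic to the quotient of a product of spheres of dimensions $\ge2$ by a free linear action of a (possibly trivial) torus.
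\end{Th}

If the quotient is $2$-connected, the torus is trivial. Thus, no exotic sphere, no $\mathbb{H}P^k$ with $k\ge2$, and no manifold homotopy equivalent to the Cayley plane carries a separable metric.

\subsection{History}

Separation of variables goes back to Jacobi, Liouville and St\"ackel. Its description by Killing tensors is due to Eisenhart \cite{E}, Kalnins and Miller \cite{KM1}, and Benenti \cite{Be}. Kalnins and Miller \cite{KM2} also listed all separating coordinates of the round sphere and of Euclidean space. Theorem~\ref{main} says that, up to a diffeomorphism, complete metrics produce nothing beyond products of the items of this list.

In dimension two, the global problem was solved by Kolokoltsov \cite{Ko} and Kiyohara \cite{Ki1} for closed surfaces, and by Igarashi, Kiyohara and Sugahara \cite{IKS} for noncompact ones. In higher dimensions, the closest work is Kiyohara's memoir \cite{Ki2}, where manifolds with a St\"ackel structure are called Liouville manifolds. Kiyohara develops their global theory under the assumption of properness, which means that no nonzero element of $\K$ has zero $1$-jet at a point. He classifies those proper manifolds for which an invariant called the rank equals one. Properness fails already for polar coordinates. To our knowledge, the question of which manifolds occur in general has remained open. Our walls of codimension one, and the functions of one variable attached to the coordinates, have their prototypes in \cite{Ki2}.

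The general obstructions to integrability are much weaker than Corollary~\ref{closed}. For real-analytic metrics and integrals, Taimanov \cite{Ta} showed that the fundamental group is virtually abelian. Recently, Chen and Jiang \cite{CJ} and Liu, Liu and Zhang \cite{LLZ} proved that in this case the topological entropy vanishes, so that a simply-connected manifold is rationally elliptic. This does not exclude projective spaces or exotic spheres. For merely smooth integrals even these obstructions fail \cite{BT}.

An important special case comes from two metrics with the same geodesics whose relative eigenvalues are simple at some point. Kruglikov and Matveev \cite{KrM} proved that the entropy vanishes for such metrics. They conjectured that the only closed simply-connected examples in dimensions four and five are $S^4$, $S^2\times S^2$, $S^5$ and $S^2\times S^3$. Corollary~\ref{closed} gives this list for all St\"ackel structures. Local normal forms for the special case are in \cite{M2}. As far as we recall, its description by products of spheres is stated there as well, and we claim no priority for it.

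Our method comes from Matveev's proof of the projective Lichnerowicz--Obata conjecture \cite{M}. There, an integral that vanishes on the tangent space at a degenerate point is followed along all geodesics through this point. Together with a splitting lemma, this gives the structure of the degenerate points and carries it over the whole manifold, see \cite[\S3]{M}. In \cite{M}, all integrals are built from one $(1,1)$-tensor. A general St\"ackel structure has no such tensor, but its tangent cone at a point does (Theorem~\ref{km}). We follow the first two orders of vanishing along the geodesics (Lemma~\ref{transport}), and this transfers the structure of the tangent cone to the manifold.

We determine the manifolds and the coordinates. The metrics are then given by formula (\ref{metric}); we do not list the conditions under which this formula defines a smooth complete metric.

\subsection{What happens to Theorem~\ref{main} without its assumptions}

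Without completeness, every open subset of $\R^n$ is an example.

If we ask only for $\dim\K=n-1$, the product of a flat torus $T^{n-2}$ and an arbitrary closed surface is an example, so that Corollary~\ref{closed} fails.

If the tensors are not required to commute as operators, $\mathbb{C}P^k$ is an example. Indeed, it is separable by Theorem~\ref{second}, and one can add to $\K$ the squares of the linear integrals.

Finally, real projective spaces and lens spaces show that the finite cover in Corollary~\ref{closed} is needed.

\section{Preliminaries: St\"ackel coordinates, leading terms, and transport along geodesics}

This section collects the classical facts we use, and adds one tool, Lemma~\ref{transport}.

\subsection{Regular points}

A Killing tensor is determined by its $2$-jet at one point, see for example \cite{W}. In particular, it vanishes if it vanishes on an open set.

If the tangent spaces of a submanifold are $K$-invariant, the restriction of $K$ is Killing for the induced metric, since the second fundamental form drops out of the equation $g((\nabla_uK)u,u)=0$. Suppose the submanifold is a factor of a local product decomposition whose two distributions are orthogonal and invariant under the tensors. Then, Poisson commuting tensors have Poisson commuting restrictions: consider the terms of the bracket that are cubic in the momenta of this factor.

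A point is {\bf regular} for a space of commuting tensors, if they have $n$ different common eigenspaces at it.

\begin{Lemma}\label{regular}
Let $\K$ be a vector space of Killing tensors on $M^n$ commuting as operators. Then, $\dim\K\le n$. If $\dim\K=n$, the regular points form an open dense set, and $x$ is regular if and only if $K\mapsto K_x$ is injective.
\end{Lemma}

\pf The number of common eigenspaces $E_a$ is locally constant on an open dense set. On this set, let $\lambda_a$ be the eigenvalues of $K\in\K$. For a unit field $u$ in $E_a$ and for $v\in E_b$, the Killing equation gives
\begin{equation}\label{eisenhart}
v(\lambda_a)=2(\lambda_b-\lambda_a)\,g(\nabla_uu,v).
\end{equation}
This is a closed linear homogeneous system. Hence, if $K$ vanishes at a point of the set, it vanishes identically. Thus, $\dim\K$ is at most the number of eigenspaces at every such point. Since an $n$-dimensional commuting space of self-adjoint operators has $n$ eigenspaces, all statements follow. Lemma~\ref{regular} is proved.

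\medskip
We will refer to the following consequence as {\it maximality}: a Killing tensor that commutes with a St\"ackel structure on an open set belongs to it.

\begin{Th}[St\"ackel, Eisenhart \cite{E,KM1,Ki2}]\label{staeckel}
Near a regular point of a St\"ackel structure, there exist orthogonal coordinates $x_1,\dots,x_n$ and $\K$-valued functions of one variable $\varphi_1(x_1),\dots,\varphi_n(x_n)$ such that, at every point $x$, the tensor $\varphi_i(x_i)$ is the quadratic form $p_i^2$.
\end{Th}

We call $x_i$ the separating coordinates. For every $x$, the tensors $\varphi_i(x_i)$ form a basis of $\K$. A change $x_i\mapsto\tilde x_i(x_i)$ divides $\varphi_i$ by $(\tilde x_i')^2$.

\subsection{Leading terms}

Fix a point $o$, and let $K^{(d)}$ be the term of degree $d$ in the Taylor series of $K$ at $o$. The first nonzero term has $d\le2$ and is a Killing tensor of the Euclidean space $T_oM$. We say that $K$ {\it vanishes to second order} at $o$, if $K^{(0)}=K^{(1)}=0$.

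Euclidean Killing tensors are polynomials in $p$ and $x\wedge p$, see \cite{Th}. Therefore, those that are homogeneous in $x$ of degree one, respectively two, satisfy
\begin{eqnarray}
&K(x,x)=0,\qquad K(p,x)=-2\langle K_xx,p\rangle,&\label{deg1}\\
&K_xx=0,\qquad K(p,x)=K(x,p).&\label{deg2}
\end{eqnarray}
Leading terms of commuting tensors commute, in both senses. Thus, the leading terms of a St\"ackel structure span a St\"ackel structure $\mathrm{gr}\,\K$ on $T_oM$, graded by degree.

From the classification of Kalnins and Miller we need only the following consequence; see \cite{RM} for its formulation in terms of $L$.

\begin{Th}[\cite{KM2,RM}]\label{km}
For every system of orthogonal separating coordinates on a domain of Euclidean $\R^n$, $n\ge2$, there exists a tensor
$$
L_x=A+x\otimes e+e\otimes x+c\,x\otimes x\qquad(A=A^*,\ e\in\R^n,\ c\in\R)
$$
which is diagonal in these coordinates on a nonempty open set, and is not a constant multiple of $\Id$.
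\end{Th}

These $L$ are the BM-structures of \cite{M} for the flat metric. The tensor $\mathrm{trace}\,L\cdot\Id-L$ is Killing. By maximality, it belongs to the St\"ackel structure.

\subsection{Transport along geodesics}

\begin{Lemma}\label{transport}
Let $K$ be a Killing tensor with $K_o=0$. Let $x=\exp_ov$ and $A=d_v\exp_o$. The following statements hold:
\begin{enumerate}
\item $K_xAv=AK^{(1)}_vv$.
\item If $K$ vanishes to second order at $o$, then $K_x=AK^{(2)}_vA^*$. In particular, in normal coordinates the functions $K$ and $K^{(2)}$ on the cotangent bundle coincide.
\end{enumerate}
\end{Lemma}

\pf Take $q\in T_xM$, and let $\gamma_s$ be the geodesic with $\gamma_s(1)=x$, $\dot\gamma_s(1)=Av+sq$. Its variation field $J$ satisfies $J(1)=0$, $J'(1)=q$. The Wronskian of $J$ with every Jacobi field vanishing at $o$ is constant, which gives $J(0)=-A^*q$. Since $K$ is an integral,
$$
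K(x,Av+sq)=K(\gamma_s(0),\dot\gamma_s(0))=K\bigl(-sA^*q+O(s^2),\,v+O(s)\bigr).
$$
By (\ref{deg1}), the coefficients of $s$ give $2g(K_xAv,q)=2\langle K^{(1)}_vv,A^*q\rangle$. If $K^{(1)}=0$, then, by (\ref{deg2}), the coefficients of $s^2$ give $K(x,q)=K^{(2)}(v,A^*q)$. Lemma~\ref{transport} is proved.

\section{Local theory: St\"ackel structures near nonregular points}

Here we describe a St\"ackel structure near an arbitrary point $o$. Completeness is not needed.

\subsection{Splitting}

Let $E_a$ be the common eigenspaces of $\K$ at $o$, and $n_a$ their dimensions. Spectral projectors of a generic element of $\K$ extend them to orthogonal $\K$-invariant distributions near $o$. Near regular points, these distributions are spanned by coordinate fields, so that all their sums are integrable. Hence, a neighborhood of $o$ is a product $U=\prod U_a$. We write its points as $x=(x_a)$, identify $U_a$ with the leaf through $o$, and denote by $\K_a$ the space of restrictions of $\K$ to $U_a$.

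\begin{Lemma}\label{split}
For small $U$, the following statements hold:
\begin{enumerate}
\item Every $\K_a$ is a St\"ackel structure whose elements are scalar at $o$. The restriction map $\K\to\bigoplus\K_a$ is an isomorphism.
\item The restriction $\K\to\K_a$ has a right inverse $\iota_a(x_a)$, depending smoothly on $x_a\in U_a$, such that at every $x\in U$ the tensor $\iota_a(x_a)K$ is the function $K(x_a,p_a)$ of the momenta. The images $W_a(x_a)$ of these maps satisfy $\K=\bigoplus W_a(x_a)$.
\end{enumerate}
\end{Lemma}

\pf In product coordinates, the leading term of a nonzero $K\in\K$ has the form $\sum K_a(x,p_a)$. In the Euclidean Killing equation, the terms quadratic in $p_a$ and linear in $p_b$, $b\ne a$, show that $K_a$ does not depend on $x_b$. Hence, the restriction of $K$ to some $U_a$ is nonzero. Since $\dim\K_a\le n_a$ by Lemma~\ref{regular}, the first statement follows.

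Let $W_a(x_a)$ be the kernel of the restriction of $\K$ to the leaf $\{x_a\}\times\prod_{b\ne a}U_b$. The rank of this restriction is at most $n-n_a$ by Lemma~\ref{regular}, and at $o$ it is at least $n-n_a$ by the first statement. Thus, near $o$ the subspaces $W_a(x_a)$ have dimension $n_a$ and depend smoothly on $x_a$. At $o$, they correspond to the summands $\K_a$. Therefore, near $o$ their sum is direct and $W_a(x_a)\to\K_a$ is an isomorphism. Let $\iota_a(x_a)$ be its inverse.

Near a regular point, $W_a(x_a)$ is spanned by those $\varphi_i(x_i)$ for which $x_i$ is a function on $U_a$. Then, $\iota_a(x_a)K=\sum c_i(x_a)\varphi_i(x_i)$, and its value $\sum c_i(x_a)p_i^2$ does not involve the variables of the other factors. By density, this holds on the whole of $U$. On $U_a$ the value is $K(x_a,p_a)$. Lemma~\ref{split} is proved.

\medskip
In particular, $x$ is regular if and only if all $x_a$ are. In this case, the separating coordinates of the factors are together separating coordinates of $M$.

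\subsection{A point where all tensors are scalar is polar or parabolic}

\begin{Th}\label{scalar}
Let $n\ge2$, and let all elements of $\K$ be scalar at $o$. Denote by $\Sp\subset\K$ the space of tensors vanishing to second order at $o$. Then, there exists a chart centered at $o$ of one of the two types
\begin{equation}\label{types}
\begin{array}{lll}
\mbox{\bf polar:}& y=\xi\omega\in\R^k,& k=n,\\
\mbox{\bf parabolic:}& (z,y)=(\xi^2-\eta^2,\,2\xi\eta\,\omega)\in\R\times\R^k,& k=n-1,
\end{array}
\end{equation}
where $\xi,\eta\ge0$ and $\omega\in S^{k-1}$, such that the following statements hold:
\begin{enumerate}
\item $\dim\Sp=k-1$. For $k\ge2$, the elements of $\Sp$ are functions of $(\omega,p_\omega)$ and form a St\"ackel structure on the unit sphere $S^{k-1}$.
\item For $k\ge2$, a point is regular if and only if $y\ne0$ and $\omega$ is regular for $\Sp$. For $k=1$, all points except $o$ are regular. At regular points with $y\ne0$, the separating coordinates are $\xi$ (and $\eta$) together with those of $\Sp$.
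\item Modulo $\Sp$, we have $\varphi_\xi=\Id$ in the polar case, and
$$
\varphi_\xi=\alpha(\xi)\,\Id+B,\qquad \varphi_\eta=\beta(\eta)\,\Id-B
$$
in the parabolic case. Here $B\in\K\setminus\Sp$ vanishes at $o$, the functions $\alpha,\beta$ are smooth, even and vanish at $0$, and $(\alpha+\beta)/(\xi^2+\eta^2)$ is a smooth positive function on the chart.
\end{enumerate}
\end{Th}

\pf We begin with $\mathrm{gr}\,\K$. It contains all homogeneous components of $\mathrm{trace}\,L\cdot\Id-L$, where $L$ is from Theorem~\ref{km}. Its constant elements are scalar, so that $A$ is scalar. Thus, $c\ne0$ or $e\ne0$.

\smallskip
\noindent{\bf Case $c\ne0$:} Then, $|x|^2\Id-x\otimes x\in\mathrm{gr}\,\K$, and therefore $x$ is a common eigenvector. By (\ref{deg1}), an element of degree one satisfies $K_xx=0$, and hence is zero. The part of degree two has dimension $n-1$. We put $y=x$, $k=n$.

\smallskip
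\noindent{\bf Case $e\ne0$:} Let $|e|=1$, write $x=ze+y$ with $y\perp e$, and put $k=n-1$. The space $\mathrm{gr}\,\K$ contains
$$
B^{(1)}_x=2z\,\Id-x\otimes e-e\otimes x .
$$
For $y\ne0$, the vectors $x\pm|x|e$ are its eigenvectors with the simple eigenvalues $z\mp|x|$, so that they are common eigenvectors. If $K$ has degree one, $K_xx$ lies in their plane and is orthogonal to $x$. Hence, it is proportional to $B^{(1)}_xx=zy-|y|^2e$. For $n\ge3$, the components of the last vector have no common factor, so the coefficient is constant, and $K$ is a multiple of $B^{(1)}$ by (\ref{deg1}). For $n=2$, this is clear from the dimension. Thus, the part of degree two has dimension $n-2$. Its elements annihilate $x$, hence both eigenvectors, hence $e$. By (\ref{deg2}), they depend on $(y,p_y)$ only.

\smallskip
In both cases, the part of degree two consists of quadratic forms in $y\wedge p_y$, that is, of Killing tensors of $S^{k-1}$, and has dimension $k-1$. If $k\ge2$, then, by Lemma~\ref{regular}, it contains $C=|y\wedge p_y|^2$, which is the metric of the sphere. By Lemma~\ref{transport}, the first statement holds in normal coordinates, with $\omega=y/|y|$.

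In the first case, we keep the normal coordinates. By the Gauss lemma, the energy is $p_\xi^2$ plus a form in $p_\omega$, which gives the other two statements.

In the second case, let $B\in\K$ have the leading term $B^{(1)}$. By Lemma~\ref{transport}, $B_xx=zy-|y|^2e$ in normal coordinates. Suppose $k\ge2$ and $y\ne0$. The image of the operator $C$ is tangent to the spheres on which $z$ and $\rho=|y|$ are constant. By the Gauss lemma, $C$ annihilates $x$. Since it commutes with $B$, it annihilates $B_xx$. Hence, the planes $\Pi=\mathrm{span}(e,\omega)$ are tangent to the kernel of $C$, so that they are $\K$-invariant and orthogonal to the spheres. Every $K\in\K$ is therefore a form in $(p_z,p_\rho)$ plus a form in $p_\omega$. The equation $\{K,C\}=0$ shows that the first form does not depend on $\omega$. Thus, all planes $\Pi$ carry the same metric and the same Killing tensor $B$. For $k=1$, we let $\Pi$ be the whole neighborhood.

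On $\Pi$ we use the classical two-dimensional theory \cite{Ko}, see also \cite[\S5.1]{M}. In a conformal coordinate $w$, the trace-free part of $B$ is given by a holomorphic coefficient $a(w)$, and the metric has Liouville form in a coordinate in which $dw^2/a$ is a real constant differential. The formula for $B^{(1)}$ shows that $a$ has a simple zero at $o$. Hence, we can choose $w=(\xi+i\eta)^2$ such that the energy and $B$ are
$$
\frac{p_\xi^2+p_\eta^2}{\alpha(\xi)+\beta(\eta)}\qquad\mbox{and}\qquad
\frac{\beta(\eta)p_\xi^2-\alpha(\xi)p_\eta^2}{\alpha(\xi)+\beta(\eta)} .
$$
The functions $\alpha,\beta$ are smooth, as one sees on the lines $\eta=\mathrm{const}\ne0$ and $\xi=\mathrm{const}\ne0$. They are even, since $\pm(\xi,\eta)$ give the same point. They vanish at $0$, since $B_o=0$. The quotient $(\alpha+\beta)/(4|w|)$ is the conformal factor in the coordinate $w$.

The reflection $w\mapsto\bar w$ preserves the metric and $B$. In normal coordinates it is linear and fixes $e$, so it is $(z,\rho)\mapsto(z,-\rho)$. By Whitney's theorem on even functions, $\mathrm{Re}\,w$ and $\mathrm{Im}\,w/\rho$ are smooth functions of $(z,\rho^2)$, and the second one does not vanish at $o$. Hence, $(\mathrm{Re}\,w,\,|\mathrm{Im}\,w|\,\omega)$ is a smooth chart on a neighborhood of $o$ in $M$. The last two statements follow from the displayed formulas. Theorem~\ref{scalar} is proved.

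\medskip
By Lemma~\ref{split}, Theorem~\ref{scalar} and induction on $n$, the nonregular points lie locally in finitely many submanifolds of codimension at least two. We obtain

\begin{Cor}\label{connected}
The regular points of every connected open set form a connected set.
\end{Cor}

We return to an arbitrary point $o$. Let $\Sp_a\subset\K_a$ be the space of tensors vanishing to second order at $o$; it is zero if $n_a=1$. For $K\in\Sp_a$, the tensor $\iota_a(x_a)K$ does not depend on $x_a$. Indeed, near a regular point it equals $\sum c_j(\omega)\varphi_j(x_j)$, where the $x_j$ are functions of $\omega$. Hence, it is constant along the ray from $x_a$ to $o$ and equals $\iota_a(o)K$. We therefore view $\Sp_a$ as a subspace of $\K$. On the whole of $U$, its elements are quadratic forms in the variables $y\wedge p_y$ of the factor $U_a$. By Lemma~\ref{split}, $\bigoplus\Sp_a$ is the space of all elements of $\K$ vanishing to second order at $o$.

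\begin{Def}
The nonzero subspaces $\Sp_a\subset\K$ are called the {\bf spherical subspaces} at $o$.
\end{Def}

\section{Global theory of spherical subspaces}

From now on $M$ is complete. Our aim is to obtain the charts of Theorem~\ref{charts}, on which Section~\ref{proof} is based.

\subsection{A sphere collapses to a point or does not collapse at all}

\begin{Th}\label{spheres}
Let $\Sp$ be a spherical subspace at $o$ of dimension $k-1$. Let $C\in\Sp$ correspond to the metric of $S^{k-1}$, and put $Z=\{x\in M:\ C_x=0\}$. The following statements hold:
\begin{enumerate}
\item At every regular point of $M$, the space $\Sp$ is spanned by $k-1$ of the tensors $\varphi_i$.
\item On $M\setminus Z$, the tensor $C$ has rank $k-1$, and its image is tangent to a foliation. Every leaf, with the metric dual to $C$, is isometrically covered by the unit sphere $S^{k-1}$.
\item If $x\in Z$, then $\Sp$ is contained in a spherical subspace $\Sp'$ at $x$. If $\Sp=\Sp'$, the corresponding tensors $C$ and $C'$ coincide.
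\end{enumerate}
\end{Th}

\pf Let $Y\subset T_oM$ be the space of the variables $y$. For $v\perp Y$ and $\rho\ge0$, consider the map
$$
f:S^{k-1}\to M,\qquad f(\omega)=\exp_o(v+\rho\,\omega).
$$
By the Hopf--Rinow theorem, the images of these maps cover $M$. By Lemma~\ref{transport},
\begin{equation}\label{push}
K_{f(\omega)}=df\,K_\omega\,df^*\qquad\mbox{for all }K\in\Sp,
\end{equation}
where $K_\omega$ is the corresponding tensor on the sphere. In particular, $C_{f(\omega)}=df\,df^*\ge0$. At every point, the images of all $K\in\Sp$ lie in one subspace of dimension at most $k-1$. At a regular point the evaluation is injective, which proves the first statement.

For the second statement, it is sufficient to show that every $f$ is constant or an immersion. Let us first prove that its rank is constant. Let $r$ be the rank at $\omega_0$. Choose coordinates $(w_1,\dots,w_r,u_1,\dots,u_{n-r})$ centered at $x=f(\omega_0)$ such that $w\circ f$ is a submersion at $\omega_0$ and $d(u\circ f)=0$ at $\omega_0$. The functions $C(\cdot,du_\nu)$ are nonnegative and vanish at $x$. Hence,
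$$
|d(u_\nu\circ f)|^2=C(\cdot,du_\nu)\circ f\le\mathrm{const}\cdot\bigl(|w\circ f|^2+|u\circ f|^2\bigr).
$$
By Gronwall's inequality, $f\equiv x$ on the fiber $F=\{w\circ f=0\}$ near $\omega_0$. Thus, on $F$ the rank of $df$ equals the rank $r$ of $C_x$. The gradients of the functions $w_\nu\circ f$ are $f$-related to the vector fields $C\,\mathrm{grad}\,w_\nu$, so their flows preserve the rank of $df$. These flows move $F$ over a neighborhood of $\omega_0$. Hence, the rank is locally constant, and therefore constant.

Suppose $0<r<k-1$. Let $\omega$ be regular for $\Sp$, with an orthonormal eigenbasis $e_j$. By (\ref{push}), the operators $df(e_j)\otimes df(e_j)$ commute. Therefore, the vectors $df(e_j)$ are mutually orthogonal whenever they are independent. They are independent if $v+\rho\omega$ is not a conjugate vector. Conjugate vectors are isolated on every ray, so that, by continuity, the vectors $df(e_j)$ are always orthogonal. Hence, $\ker df$ is spanned by some of the $e_j$. By Theorem~\ref{staeckel} and density, the orthogonal complement of $\ker df$ is integrable.

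Locally, $f$ is a Riemannian submersion onto a submanifold with the metric dual to $C$. Hence, this complement is totally geodesic. By \cite{BH}, a complete simply-connected manifold with a totally geodesic foliation whose normal bundle is integrable is diffeomorphic to the product of a leaf and a normal leaf. But $S^{k-1}$, $k-1\ge2$, is not such a product. This contradiction proves the second statement.

Now let $x\in Z$. By (\ref{push}), $|K|\le\mathrm{const}\cdot C$ for every $K\in\Sp$. Since $C\ge0$, all these tensors vanish to second order at $x$. Thus, $\Sp\subset\bigoplus\Sp_a$, where $\Sp_a$ are the spherical subspaces at $x$. All these spaces are spanned by subsets of one basis $\varphi_i$, so that $\Sp=\bigoplus(\Sp\cap\Sp_a)$. Different summands depend on different variables. If two of them were nonzero, the leaves near $x$ would be locally Riemannian products, which is impossible in curvature one. Hence, $\Sp$ lies in a single $\Sp_a=\Sp'$.

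Suppose $\Sp=\Sp'$. A leaf close to $x$ is a unit sphere for $C'$, so the orbits of the Hamiltonian $\sqrt{C'}$ on it have least period $2\pi$. By the second statement, $2\pi$ is also a period of all orbits of $\sqrt C$. Let $\mu$ be the minimum of $\sqrt{C/C'}$ over the nonzero covectors of the leaf. Since $\{C,C'\}=0$, it is attained along a whole orbit, and there $d\sqrt C=\mu\,d\sqrt{C'}$. Hence, $\mu$ is a positive integer, and $C\ge C'$ on the leaf. By (\ref{push}), written for the point $x$, we get $C\ge C'$ on $M$. Interchanging $o$ and $x$, we obtain $C=C'$. Theorem~\ref{spheres} is proved.

\subsection{Normalized charts}

Let $\Sp$ be {\bf maximal}, by inclusion, among the spherical subspaces at all points. Consider the splitting $U=\prod U_a$ at an arbitrary point $x$. There are two possibilities.
\begin{itemize}
\item If $x\in Z$, then $\Sp=\Sp_a$ for one $a$.
\item If $x\notin Z$, the image of $C_x$ is a sum of eigenspaces $E_a$, $a\in F$. By the first statement of Theorem~\ref{spheres} and density, $\Sp=\bigoplus_{a\in F}W_a(x_a)$ on $U$, and the elements of $\Sp$ depend only on the variables of $\prod_{a\in F}U_a$. With the metric dual to $C$, this product is isometric to a domain of $S^{k-1}$.
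\end{itemize}
In both cases we obtain a submersion $\omega:U\setminus Z\to S^{k-1}$ whose fibers are tangent to $\ker C$ and which takes $C$ to the round metric. These properties determine $\omega$ up to an element of $O(k)$.

Two different maximal subspaces $\Sp,\Sp'$ have zero intersection. Indeed, take a point at which $\Sp'=\Sp_b$. By the alternative above, either $\Sp$ lies in $\bigoplus_{a\ne b}W_a$, or it contains $\Sp'$. Since the maximal subspaces are spanned by subsets of one basis, there are finitely many of them, and their sum $\K_*$ is direct.

Put $\bar\K=\K/\K_*$ and $l=\dim\bar\K$, and fix a Euclidean norm on $\bar\K$. At a regular point, exactly $l$ of the tensors $\varphi_i$ have nonzero classes $\bphi_i\in\bar\K$. We normalize the corresponding coordinates by the condition $|\bphi_i|=1$ and call them {\bf radial}. They are determined up to order, signs and additive constants.

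\begin{Th}\label{charts}
Every $x\in M$ is the center of a chart which is a product of factors of four types: {\bf linear} (an interval with a coordinate $\xi$), {\bf polar} or {\bf parabolic} (as in (\ref{types})), and {\bf angular} (a domain of $S^{k-1}$ with the coordinate $\omega$). The following statements hold:
\begin{enumerate}
\item The maximal spherical subspaces correspond bijectively to the angular, polar and parabolic factors with $k\ge2$, and $\omega$ is the submersion described above.
\item The functions $\xi,\eta$ of all factors are the $l$ radial coordinates. For each of them, $\bphi$ is a smooth function of this coordinate, including the value zero.
\item In a parabolic factor, $\bphi_\xi(0)=-\bphi_\eta(0)$, and neither function is constant near $0$.
\item If we take at $x$ one vector $\bphi$ from each nonangular factor, the vectors are linearly independent.
\end{enumerate}
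\end{Th}

\pf For every maximal $\Sp$ with $x\notin Z$, we join the factors $U_a$, $a\in F$, into an angular factor. For every remaining $a$, the space $\Sp_a$ is zero or maximal, by the alternative above. Hence, $\bar\K=\bigoplus W_a/\Sp_a$ over the remaining $a$. This gives the first and the last statements. We must check that the normalization of the coordinates preserves the smoothness of the charts from Theorem~\ref{scalar}. For $n_a=1$ there is nothing to check.

Let $\theta(x_a)\in\bar\K$ be the class of $\iota_a(x_a)\Id$. It is smooth and nonzero. In a polar factor, before the normalization, $\bphi_\xi=\theta$ depends on $\xi$ only. Thus, $\bphi_\xi=\psi(\xi^2)$ with a smooth $\psi$.

In a parabolic factor, $\bphi_\xi$ and $\bphi_\eta$ are the classes of $\iota_a(x_a)(\alpha\,\Id+B)$ and $\iota_a(x_a)(\beta\,\Id-B)$. They are smooth even functions of $\xi$ and of $\eta$, respectively, and we write them as $\psi_+(\xi^2)$ and $-\psi_-(-\eta^2)$. Their sum is $(\alpha+\beta)\theta$. By Theorem~\ref{scalar} and Whitney's theorem, for $s,t\ge0$ we have
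$$
\psi_+(s)-\psi_-(-t)=(s+t)\,\Theta(s-t,st),
$$
where $\Theta$ is smooth and $\Theta(0,0)$ is a positive multiple of the value of $\theta$ at the center. Substituting $t=-s$ in the Taylor series, we see that $\psi_+$ and $\psi_-$ form one smooth function $\psi$ near $0$. The vectors $\psi(0)$ and $\psi'(0)$ are independent, since $B$ and $\Id$ are independent modulo $\Sp_a$. This gives the third statement.

Put $A(\lambda)=\int_0^1|\psi(\lambda\tau^2)|^{1/2}d\tau$. The normalized coordinates are $\xi A(\xi^2)$ and $\eta A(-\eta^2)$. The new polar chart is $A(|y|^2)\,y$. With $\lambda_1=\xi^2$ and $\lambda_2=-\eta^2$, the new parabolic chart is
$$
\bigl(\lambda_1A(\lambda_1)^2+\lambda_2A(\lambda_2)^2,\ A(\lambda_1)A(\lambda_2)\,y\bigr).
$$
A smooth symmetric function of $\lambda_1,\lambda_2$ is a smooth function of $\lambda_1+\lambda_2=z$ and $\lambda_1\lambda_2=-|y|^2/4$. Thus, both changes are smooth, and their differentials at the origin are positive multiples of the identity. Theorem~\ref{charts} is proved.

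\section{Proof of Theorem~\ref{main}}\label{proof}

Let $M$ be complete and simply connected. In Section~\ref{radial} we extend the radial coordinates to $M$. In Section~\ref{chains} we find how their extreme levels are attached to each other. In Section~\ref{map} we construct $\Psi$. The word ``chart'' will mean a chart from Theorem~\ref{charts}, with connected angular factors and with the other factors given by inequalities $|\xi|,|\eta|<\varepsilon$.

\subsection{The radial coordinates are globally defined}\label{radial}

Every chart numbers the $l$ radial directions at its regular points. By Corollary~\ref{connected}, two numberings differ locally by a constant permutation. Since $M$ is simply connected, there is a global numbering. Fix $i\in\{1,\dots,l\}$, and denote the $i$th radial coordinate of a chart by $\xi_i$.

An {\bf $i$-line} is a curve along which, in every chart, $\xi_i$ moves with unit speed and the other coordinates are fixed. Here we allow $\xi_i$ to pass through zero to negative values in the formulas (\ref{types}). This rule does not depend on the chart: the coordinates $\xi$ and $\omega$ are unique in the sense explained above, and near a point with $\xi=0$, $\eta>0$ a parabolic factor has the smooth coordinates $(\eta,\xi\omega)$.

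Every $i$-line is defined for all times. Indeed, let $\lambda(K)$ be the eigenvalue of $K$ in the $i$th direction. By (\ref{eisenhart}) and continuity, the functional $\lambda$ is constant along the line. It vanishes on $\K_*$. The square of the speed of the line is $\lambda(\bphi_i)\le|\lambda|$, and $M$ is complete.

Two points lie on the same {\bf level}, if they can be joined by a path along which $\xi_i$ is locally constant in the charts. The vector $\bphi_i$ is constant on every level. A {\bf wall} is a level containing the center of a chart in which $\xi_i$ belongs to a polar or parabolic factor.

\begin{Lemma}\label{levels}
Let $\gamma_0,\gamma_1$ be $i$-lines starting on the same level. Then, after a possible reversal of $\gamma_1$, the points $\gamma_0(t)$ and $\gamma_1(t)$ lie on the same level for every $t$. If $\gamma_0(0)$ lies on a wall, then $\gamma_0(t)$ and $\gamma_0(-t)$ lie on the same level for every $t$.
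\end{Lemma}

\pf We may assume that the starting points lie in one chart and have the same $\xi_i$. The level sets of $\xi_i$ in a chart are connected. Hence, $\gamma_0$ can be deformed into $\gamma_1$ or into its reverse through $i$-lines $\gamma_s$ starting on this level set. Cover a compact piece of $\gamma_{s_0}$ by finitely many charts. For $s$ close to $s_0$, the function $\xi_i(\gamma_s(t))$ is independent of $s$ in the first chart, and therefore in each following one. This proves the first statement.

It is now sufficient to check the second statement for one line on each wall. The line through the center of a parabolic factor is its own reverse. The line $y=t\omega$ through the center of a polar factor is deformed into its reverse by moving $\omega$ to $-\omega$. Lemma~\ref{levels} is proved.

\medskip
Fix an $i$-line $\gamma$. An $i$-line through a point of a chart meets all level sets of this chart. Hence, by Lemma~\ref{levels}, the union of the levels met by $\gamma$ is open and closed, so that $\gamma$ meets every level.

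Let $\mathcal T\subset\R$ be the set of times at which $\gamma$ is on a wall. The reflection in every point of $\mathcal T$ preserves $\mathcal T$ and the function $\bphi_i\circ\gamma$. Thus, $\mathcal T$ is empty, a point, an arithmetic progression, or dense. The last case is impossible. Indeed, it would make $\bphi_i\circ\gamma$ constant, so that, by Theorem~\ref{charts}, $\xi_i$ would never belong to a parabolic factor. But then the walls are, in every chart, the zero sets of polar factors, and $\mathcal T$ is discrete.

We can therefore shrink the charts so that a wall meets a chart only if it passes through the center, and only in $\{\xi_i=0\}$. If the center of a linear factor lies on a wall, we rewrite its coordinate as $y=\xi\omega$ with $\xi\ge0$, $\omega\in S^0$. From now on such a factor counts as polar, with $k=1$. After this change, the functions $\xi_i$ of different charts agree locally up to a sign and an additive constant. Since $M$ is simply connected, they can be glued to a continuous function $\xi_i:M\to\R$.

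The function $\xi_i\circ\gamma$ has slope $\pm1$ and turns exactly at the points of $\mathcal T$. Two times with the same value differ by a composition of reflections in points of $\mathcal T$, so they give the same level. Moreover, the other functions $\xi_j$ are constant along $\gamma$. We have proved

\begin{Cor}\label{box}
The image $I_i$ of $\xi_i$ is a line, a closed half-line or a segment. The levels are the fibers of $\xi_i$, and the walls are the fibers over the endpoints of $I_i$. The map $\xi=(\xi_1,\dots,\xi_l):M\to\prod I_i$ is surjective.
\end{Cor}

In particular, $\bphi_i$ is a function on $I_i$, and $\varphi_i\in\K$ is a function on the interior of $I_i$.

\subsection{The intervals form chains}\label{chains}

Let $e$ be an endpoint of some $I_i$. Along its wall, the number $k$ of the factor containing $\xi_i$ is locally constant, hence constant. If $k\ge2$, so is the maximal spherical subspace of this factor. We call two endpoints $e,e'$ {\bf equivalent}, if they have $k\ge2$ and the same spherical subspace, or if they have $k=1$ and $\bphi(e)=\pm\bphi(e')$.

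Suppose $e,e'$ belong to different intervals. By Corollary~\ref{box}, their walls intersect. Consider the chart centered at any common point. By Theorem~\ref{charts}, $e$ and $e'$ are equivalent if and only if the two coordinates belong to the same parabolic factor. In this case,
\begin{equation}\label{opposite}
\bphi(e)=-\bphi(e').
\end{equation}
Three unit vectors cannot be pairwise opposite. Hence, an equivalence class contains endpoints of at most two intervals. A class with $k=1$ involves exactly two, since each of its walls contains the center of a parabolic factor.

For a class $c$, let $Z_c$ be the union of its walls. In a chart centered at a point of $Z_c$, this set is $\{y=0\}$ for exactly one factor. The maps $\omega$ of the charts agree locally up to elements of $O(k_c)$; for $k_c=1$ we take a constant $\omega$ in the charts that miss $Z_c$. Since $M$ is simply connected, they can be glued to a map
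$$
\omega_c:M\setminus Z_c\to S^{k_c-1},
$$
which is unique up to $O(k_c)$.

Consider the graph whose vertices are the classes and whose edges are the intervals having an endpoint. A half-line is an edge with one vertex. We remove the loops as follows. If both endpoints of a segment $I_i$ are equivalent, we move its midpoint to $0$ and replace $\xi_i$ by $|\xi_i|$. The new endpoint forms a new class $c$ with $k_c=1$, $Z_c=\{\xi_i=0\}$ and $\omega_c=\mathrm{sign}\,\xi_i$. Along $Z_c$, the linear factor of $\xi_i$ again counts as polar. Now every vertex meets at most two edges, and a new vertex meets one.

\begin{Lemma}\label{nocycles}
The graph has no cycles.
\end{Lemma}

\pf Suppose there is a cycle, and orient it. By Corollary~\ref{box}, there exist points $x^-$ and $x^+$ at which all coordinates of the cycle take their initial and their final values, respectively, while every other $\xi_i$ takes the same interior value at both points. The charts centered at $x^\pm$ have no parabolic factors. Hence, at each of the two points the vectors $\bphi_i$ form a basis of $\bar\K$.

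At regular points outside the walls, the class of $\Id$ equals $\sum|d\xi_i|^2\,\bphi_i$. In linear and polar factors, $|d\xi_i|$ is bounded away from zero. Thus, the class of $\Id$ has positive coefficients in both bases. But, by (\ref{opposite}), one basis is obtained from the other by permuting the vectors of the cycle and changing their signs. This contradiction proves Lemma~\ref{nocycles}.

\subsection{Construction of the diffeomorphism}\label{map}

Every component of the graph is a chain. It has vertices $c_0,\dots,c_s$ joined consecutively by segments, and possibly a half-line at one or both ends. Write $k_j,\omega_j$ for $k_{c_j},\omega_{c_j}$. We reparameterize the edges monotonically by
$$
\lambda_\nu\in[\nu-1,\nu]\quad(\nu=1,\dots,s),\qquad \lambda_0\in(-\infty,0],\qquad\lambda_{s+1}\in[s,\infty),
$$
where $\lambda_0$ and $\lambda_{s+1}$ occur only if the corresponding half-lines do. We require that the reparameterizations are diffeomorphisms of the interiors, and that near the vertex $c_j$ the number $|\lambda_\nu-j|$ is the square of the distance from $\xi_i$ to the endpoint. Put
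$$
\chi(t)=\prod_\nu(t-\lambda_\nu),\qquad
u_j=\left|\frac{\chi(j)}{\prod_{j'\ne j}(j-j')}\right|^{1/2}\omega_j\in\R^{k_j}\qquad(j,j'=0,\dots,s),
$$
with $u_j=0$ on $Z_{c_j}$. Up to a common sign, the numbers $|u_j|^2$ are the residues of $\chi(t)/\prod_j(t-j)$. We obtain the classical formulas for the following coordinates, with the spheres $S^{k_j-1}$ attached \cite{KM2}:
\begin{itemize}
\item With no half-lines, $\sum|u_j|^2=1$, and $\lambda_\nu$ are elliptic coordinates on a sphere. Its dimension is at least two: dimension one would require a single segment with two new vertices.
\item With one half-line, $\lambda_\nu$ are elliptic coordinates on the Euclidean space of all $u=(u_j)$.
\item With two half-lines, we add the coordinate $u_*=\frac12\sum\lambda_\nu$. Then, $\lambda_\nu$ are paraboloidal coordinates on the Euclidean space of all $(u,u_*)$.
\end{itemize}
In each case the box of the $\lambda_\nu$ is mapped bijectively onto the set of all possible values of the $|u_j|^2$ (and $u_*$). Let $\Psi:M\to\X$ consist of these maps for all chains, together with those $\xi_i$ for which $I_i=\R$.

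\medskip
\noindent{\bf $\Psi$ is a local diffeomorphism.} Consider the chart centered at $x$, and one chain. The polynomial $\chi$ is a product of polynomials
$$
t-\lambda_\nu,\qquad t-j\pm|y_j|^2,\qquad (t-j)^2\pm z_j(t-j)-\tfrac14|y_j|^2,
$$
coming from the linear, polar and parabolic factors of the chain. At $x$ they are pairwise coprime, and multiplication of coprime monic polynomials is a local diffeomorphism. Also, $\chi$ and the numbers $|u_j|^2$ (and $u_*$) determine each other affinely. Hence, these numbers are related to the variables $\lambda_\nu$, $z_j$, $|y_j|^2$ of the factors by a local diffeomorphism.

If $x\in Z_{c_j}$, then $u_j$ is $y_j$ times a smooth positive function of these variables. Otherwise, $u_j$ is $\omega_j$ times such a function, and $\omega_j$ is constant or is the coordinate of an angular factor. Thus, $\Psi$ is smooth. It maps the submanifold where all $y_j$ vanish locally diffeomorphically to the submanifold where the corresponding $u_j$ vanish, and its differential is invertible in the normal directions.

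\medskip
\noindent{\bf $\Psi$ is surjective.} Start at a point outside all $Z_c$. By Corollary~\ref{box}, we can prescribe the signs $\omega_c$ of the new vertices. For an old vertex with $k_c=1$, we change the sign of $\omega_c$, and nothing else, by following an $i$-line through a wall of $c$ until $\xi_i$ returns to its value. For $k_c\ge2$, the compact leaf from Theorem~\ref{spheres} is mapped by $\omega_c$ onto $S^{k_c-1}$, and the other coordinates are constant on it. Having prescribed all $\omega_c$, we reach any values of the $\lambda_\nu$ along $i$-lines.

\medskip
\noindent{\bf $\Psi$ is a covering.} Outside the walls, decompose
$\Id=\sum_ih_i\,\varphi_i(\xi_i)+\sum_cG_c$
in the vector space $\K$, with $G_c$ in the maximal spherical subspace of $c$. Here $\xi_i$ are the functions of Corollary~\ref{box}; they are determined by $\Psi$. The coefficients depend on $\xi$ only, so that the energy is
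\begin{equation}\label{metric}
\sum_{i=1}^lh_i(\xi)\,p_i^2+\sum_{c:\ k_c\ge2}G_c(\xi).
\end{equation}
An element of the spherical subspace of $c$ is locally a function of $(\omega_c,p_{\omega_c})$ commuting with $C$, that is, a local Killing tensor of the round sphere. Such a tensor extends uniquely to the whole sphere \cite{Th}. Since $M\setminus Z_c$ is connected, the extension is the same for all points.

Thus, (\ref{metric}) depends only on the image of the point under $\Psi$. By continuity, $g$ is the pull-back of a metric on $\X$. Since $g$ is complete, $\Psi$ is a covering. Since $\X$ is simply connected, $\Psi$ is a diffeomorphism.

\medskip
The separating coordinates of $M$ go to the classical coordinates listed above, with separating coordinates of round spheres on the attached $S^{k_c-1}$. These are separating coordinates of the standard metric \cite{KM2}, which proves the first statement of Theorem~\ref{main}.

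Finally, let $\tau$ be an isometry preserving each element of $\K$. It preserves the spherical subspaces and the normalization. It cannot take the $i$th radial direction to the $j$th one with $j\ne i$. Otherwise $\bphi_i(t)=\bphi_j(t')$ for some interior values $t,t'$, which contradicts Theorem~\ref{charts} at a point with $\xi_i=t$, $\xi_j=t'$. Hence, $\tau$ acts on each interval $I_i$ of Corollary~\ref{box} by an isometry, and takes every endpoint to an equivalent one. This action is trivial unless $I_i$ is a line or a loop. On a loop, it can only change the sign $\omega_c$ of the new vertex. Thus, $\tau$ preserves all $\lambda_\nu$, changes every $\omega_c$ by an orthogonal map, and acts isometrically on the lines. Therefore, $\Psi\tau\Psi^{-1}$ is an isometry of $\X$. Theorem~\ref{main} is proved.

\section{Proof of Theorem~\ref{second}}

We will apply Theorem~\ref{main} to a leaf of $\mathcal H$ and then restore the orbits of the torus. The last step is the moment-angle construction of Davis and Januszkiewicz \cite{DJ}.

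\subsection{Polar actions}

\begin{Th}[\cite{HLO,AT}, see also \cite{GZ}]\label{polar}
Let a compact connected Lie group act isometrically on a complete manifold $M$, and let the distribution orthogonal to the principal orbits be integrable. The following statements hold:
\begin{enumerate}
\item The action is polar: there exists a complete totally geodesic immersed submanifold $\Sigma$, called a section, which meets all orbits and meets them orthogonally. The orbit space is the quotient of $\Sigma$ by a discrete group of isometries.
\item The slice representations are polar, with the tangent spaces of $\Sigma$ as sections.
\item If $M$ is simply connected, all orbits of maximal dimension are principal.
\end{enumerate}
\end{Th}

Let $M$ be closed, simply connected and separable, with the torus $T$. The principal isotropy group is trivial. The nonzero weights of a polar representation of a torus are linearly independent. Hence, the identity component $T^j$ of an isotropy group acts on the slice $\mathbb C^j\times\R^a$ as the full diagonal torus. The isotropy group is then $T^j\times F$, where the finite group $F$ acts trivially on $\mathbb C^j$. By the third statement, $F$ is trivial. In the slice, the section is $\R^j\times\R^a$.

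Thus, $M/T=\tilde\Sigma/W$, where $\tilde\Sigma$ is the universal cover of $\Sigma$, and $W$ is a discrete group of isometries whose stabilizers are groups $\mathbb Z_2^j$ of sign changes. Since $T$ is connected, $M/T$ is simply connected. Therefore, $W$ is generated by its stabilizers, hence by reflections.

\subsection{Restoring the orbits}

The restriction of $\K$ to $\tilde\Sigma$ is a St\"ackel structure. Its elements are preserved by $W$, because they are $T$-invariant. By Theorem~\ref{main}, we may assume that $\tilde\Sigma=\X$ and that $W$ acts by isometries of the standard metric.

A reflection of $\X$ acts in one sphere or in the Euclidean factor. Two mirrors of $W$ that meet are orthogonal. Hence, on each sphere $W$ changes the signs of some Cartesian coordinates. On $\R^m$ it acts cocompactly, so it is a product of $m$ infinite dihedral groups. The quotient of a line by such a group is the quotient of a circle by the sign changes of both Cartesian coordinates. Therefore, a chamber of $W$ is
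$$
Q=\{(y,w)\in Y:\ y_1,\dots,y_N\ge0\},
$$
where $Y\subset\R^N\times\R^b$ is a product of spheres and circles, and both coordinates of every circle are among the $y_\nu$. The section gives a map $\sigma:Q\to M$ meeting each orbit once.

Let $P\subset\mathbb C^N\times\R^b$ be obtained from $Y$ by making the coordinates $y_\nu$ complex. It is a product of spheres of dimensions $\ge2$, and $P/T^N=Q$. Each facet $\{y_\nu=0\}$ of $Q$ is connected, so its generic points have one and the same isotropy circle in $T$. Let $\rho:T^N\to T$ map the $\nu$th circle isomorphically onto it. Then, $\rho$ maps the isotropy group of every $q\in Q$ isomorphically onto that of $\sigma(q)$. Hence, $T^N$ acts freely on $P\times T$, and
$$
\Phi:P\times_{T^N}T\to M,\qquad[t\cdot q,\ t']\mapsto\rho(t)\,t'\cdot\sigma(q)
$$
is an equivariant bijection.

It is a diffeomorphism. Indeed, in slice coordinates its restriction to the sections is a $\mathbb Z_2^j$-equivariant local diffeomorphism. By Whitney's theorem, this restriction has the form $(y_\nu,w)\mapsto(y_\nu a_\nu,\,a_0)$, where $a_\nu>0$ and $a_0$ are smooth functions of $y_1^2,\dots,y_j^2,w$. On the slices, $\Phi$ is given by the same formula with complex $y_\nu$ and with $|y_\nu|^2$ in place of $y_\nu^2$, which is again a local diffeomorphism.

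Now $M$ fibers over the torus $T/\rho(T^N)$. Since $M$ is closed and simply connected, $\rho$ is surjective. Thus, $M=P/\ker\rho$, where $\ker\rho$ acts freely and linearly. It is connected, again because $M$ is simply connected.

Conversely, let a torus $A$ act freely and linearly on a product $P$ of round spheres. We may assume that $A$ lies in the standard maximal torus $T^N$. On every sphere take the elliptic coordinates of Section~\ref{map}, with one circle attached for each rotation angle. This gives a $T^N$-invariant St\"ackel structure on $P$ for which the angles are separating coordinates. Restricting its integrals to the covectors that annihilate the orbits of $A$, we obtain Poisson commuting Killing tensors of the quotient metric on $P/A$. The distribution orthogonal to the principal orbits of $T^N/A$ is spanned by the directions of the $\lambda_\nu$, and on it the tensors have not changed. Hence, Definition~\ref{sep} is satisfied. Theorem~\ref{second} is proved.

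\end{document}
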